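\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EM}{{}_E\mathcal{M}}
\newcommand{\EVE}{{}_E\mathcal{V}_E}
\newcommand{\uW}{\underline{\mathcal{W}}}
\newcommand{\uT}{\underline{T}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\bar{\otimes}}}
\newcommand{\oV}{\odot}
\newcommand{\oE}{\odot_E}
\newcommand{\ract}{\triangleleft}
\newcommand{\ci}{\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\under}{{-}}
\newcommand{\ev}{\mathrm{ev}}

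\begin{document}

\title[On the monoidality of modules]{On the monoidality of modules over\\ skew monoidal actegories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Szlach\'anyi's theorem that the modules over an r-exact skew monoidal
tensored $\V$-category, well-generated by its unit $R$, form the monoidal Eilenberg-Moore category
of an opmonoidal monad on a category of bimodules. The natural transformations involved are
determined by their components at $R$, and at $R$ the coherence conditions become tautologies.
The argument shows also that density of $R$ is enough for the modules to form a monoidal category.
An example shows that the closedness assertion of the theorem holds, in general, on one side only.
\end{abstract}
\maketitle

\section{Introduction}

In a skew monoidal category $\bra\M,*,R\ket$ the associator and the unitors need not be invertible.
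Tensoring with the unit is then a non-trivial monad $T=R*\under$, whose algebras are called the
modules over $\M$. The name comes from bialgebroids: a bialgebroid over a ring $R$ is encoded by a
skew monoidal structure on the right $R$-modules, and its modules are the $T$-algebras \cite{SMC}.
In that case $\M^T$ is monoidal and has a strong monoidal forgetful functor to bimodules.

For general $\M$, Szlach\'anyi \cite{Sz} and, independently, Lack and Street \cite{LS} used
coequalizers to define a skew monoidal product $\hot$ on $\M^T$. The main result of \cite{Sz},
Theorem 8.13 there and Theorem \ref{thm: main} below, gives conditions under which the bialgebroid
picture is recovered. The role of the bimodules is played by the category $\EM$ of objects with an
action of $E=\M(R,R)$, with the product $\ot$ of Altenkirch, Chapman and Uustalu \cite{ACU}.

The proof in \cite{Sz} is the only one we know. It constructs the associator of $\hot$ from two
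$3\times 3$ diagrams, verifies the five axioms, and then supplies the strengths. Next it proves a
lifting theorem for skew monoidal functors, introduces a second skew monoidal structure on $\M$,
identifies its category of modules with $\bra\EM,\ot\ket$, and lifts a comparison of the two
structures to a forgetful functor $\G:\M^T\to\EM$. Finally $\G$ is shown to be strong, and $\EM$
is analysed by means of the reflection theorems of \cite{Day,LS2}.

We begin with an isomorphism which appears in \cite{Sz} only near the end, in the proof of
Corollary 7.4. It is the Eilenberg-Watts isomorphism \cite{Eil,Watts}
\[
L*N\ \cong\ L\ot TN .
\]
We make two uses of it. First, it turns the coequalizer defining $\hot$ into $L\ot\under$ applied
to the canonical presentation of a $T$-algebra (compare \cite[Proposition 7.3]{Sz}), so $\hot$ can
be taken to be $\ot$ itself. Second, and this is where the work is saved, it implies that a natural
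transformation out of $\under*N$ is determined by its component at $R$. The equation which
characterizes the associator of $\hot$ can therefore be tested at $R$, where it is the definition
of the $T$-action on a tensor product. No associator has to be constructed for $\hot$, and no axiom
or strength has to be checked for it. The second skew monoidal structure, the lifting theorem and
the reflection theorems are not needed.

From \cite{Sz} we take only definitions. Besides elementary enriched category theory \cite{Kelly}
we quote Beck's theorem and the fact that the monad of a strong monoidal right adjoint is
opmonoidal. We use right exactness of $*$ in both variables throughout, as the main theorem
permits, so we do not reprove those intermediate results of \cite{Sz,LS} that assume it in one
variable only.

One word in the theorem needs care. It asserts that $\EM$ is closed, and we prove that every
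$X\ot\under$ has a right adjoint. The proof of \cite[Proposition 8.12\,(iv)]{Sz} claims internal
homs on both sides. That claim is false under the hypotheses of the theorem, as
Example \ref{exa: closed} shows.

\section{Preparations}

\subsection{Enriched categories and colimits}

Let $\bra\V,\oV,I\ket$ be a complete and cocomplete symmetric monoidal closed category. Unless
called ordinary, \emph{all categories, functors, natural transformations, adjunctions, limits and
colimits are $\V$-enriched}. Tensors are written $V\oV M$. In a tensored category a coequalizer is
the same as an ordinary coequalizer preserved by every $V\oV\under$. We call a functor
\emph{right exact} if it preserves tensors and reflexive coequalizers. The forgetful functor from
the algebras of a right exact monad creates these colimits.

We shall use the following \emph{cancellation rule}. If $q$ is a natural transformation whose
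components are coequalizers, and $f$ is a family of arrows such that $f\ci q$ is natural, then $f$
is natural. It holds because precomposition with a coequalizer is a monomorphism of hom objects.

A monoid $E$ in $\V$ is a one-object category. Functors $E\to\N$ are called \emph{$E$-objects}, and
natural transformations between them \emph{$E$-linear} arrows. They form a category ${}_E\N$, in
which colimits are computed in $\N$. A functor takes $E$-objects to $E$-objects, and the component
of a natural transformation at an $E$-object is $E$-linear. We write $\V_E$ for the category of
right $E$-modules, so that $\EVE$ is the category of bimodules.

Suppose that $\N$ has tensors and reflexive coequalizers. The colimit $U\oE X$ of $X\in{}_E\N$
weighted by $U\in\V_E$ is the reflexive coequalizer
\[
U\oV(E\oV X)\ \rightrightarrows\ U\oV X\ \xrightarrow{\ \omega\ }\ U\oE X .
\]
It is preserved by right exact functors, and $U\oE\under$ preserves the colimits computed in $\N$.
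We always choose $E\oE X=X$, with $\omega$ the action of $X$.

\subsection{Skew monoidal actegories}

Actegories with hom objects are equivalent to tensored categories \cite{JK}, and we use the second
language. A \emph{skew monoidal} structure on $\M$ consists of a functor $*$ of two variables, an
object $R$, and natural transformations $\gamma_{L,M,N}:L*(M*N)\to(L*M)*N$, $\eta_M:M\to R*M$ and
$\eps_M:M*R\to M$ such that
\begin{align}
\label{S1}
(\gamma_{K,L,M}*N)\ci\gamma_{K,L*M,N}\ci(K*\gamma_{L,M,N})&=\gamma_{K*L,M,N}\ci\gamma_{K,L,M*N},\\
\label{S2}
\gamma_{R,M,N}\ci\eta_{M*N}&=\eta_M*N,\\
\label{S3}
\eps_{M*N}\ci\gamma_{M,N,R}&=M*\eps_N,\\
\label{S4}
(\eps_M*N)\ci\gamma_{M,R,N}\ci(M*\eta_N)&=1,\\
\label{S5}
\eps_R\ci\eta_R&=1.
\end{align}
It is \emph{r-exact} if $\M$ has tensors and reflexive coequalizers and all the functors $M*\under$
and $\under*M$ are right exact. From now on $\bra\M,*,R\ket$ is r-exact.

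Put $\mu_{L,N}=(\eps_L*N)\ci\gamma_{L,R,N}$. The canonical monad \cite{SMC} is $T=R*\under$, with
unit $\eta$ and multiplication $\mu_N=\mu_{R,N}$. The letters $A=\bra M,\alpha\ket$,
$B=\bra N,\beta\ket$ and $C=\bra L,\theta\ket$ denote $T$-algebras. For an arrow $t:TL\to L$ let
\[
t^N:=(t*N)\ci\gamma_{R,L,N}\ :\ T(L*N)\to L*N .
\]
The following elementary facts are recorded in \cite[Example 2.3]{Sz}.

\begin{lem}\label{lem: act}
The pairs $\bar R:=\bra R,\eps_R\ket$ and $A\ract N:=\bra M*N,\alpha^N\ket$ are $T$-algebras.
If $f$ is an algebra morphism and $g$ is any arrow, then $f*g$ is an algebra morphism. So are
\[
\gamma:C\ract(M*N)\to(C\ract M)\ract N,\quad \eps:C\ract R\to C,\quad \mu:C\ract TN\to C\ract N .
\]
\end{lem}
\begin{proof}
By naturality of $\gamma$, the arrow $f*g$ commutes with the actions. For any $t:TL\to L$,
naturality together with \eqref{S1} and \eqref{S3} gives
\[
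\gamma_{L,M,N}\ci t^{M*N}=(t^M)^N\ci T\gamma_{L,M,N},\qquad \eps_L\ci t^R=t\ci T\eps_L .
\]
So $\gamma$ and $\eps$, and hence $\mu$, commute with the actions. Now take $t=\eps_R$, for which
$t^M=\mu_M$. The second identity is then the associative law for $\bar R$, and the first gives
\[
\alpha^N\ci\mu_{M*N}=(\alpha*N)\ci(\mu_M)^N\ci T\gamma
=\alpha^N\ci T(\alpha*N)\ci T\gamma=\alpha^N\ci T(\alpha^N).
\]
The unit laws are \eqref{S5} and \eqref{S2}.
\end{proof}

\section{The underlying category}

Let $E=\M(R,R)$. Then $R$ is an $E$-object, and $J=\M(R,\under):\M\to\V_E$ has the left adjoint
$\under\oE R$. For $L\in\M$ and $X\in\EM$ put
\[
L\ot X:=JL\oE X,\qquad\text{so that}\qquad R\ot X=X .
\]
The counit of the adjunction is $r_L:L\ot R\to L$, and $r_R=1$. The object $R$ is \emph{dense} if
$J$ is fully faithful, that is, if $r$ is invertible. \emph{From now on $R$ is dense.}

Let $\N$ be $\M$ or $\V_E$. Every functor $F:\M\to\N$ has colimit comparison arrows
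\[
c^F_{L,X}:JL\oE FX\to F(L\ot X),\qquad c^F_{R,X}=1,
\]
which are natural, and which are invertible if $F$ is right exact. The next Lemma is the
Eilenberg-Watts theorem in the form we need.

\begin{lem}\label{lem: EW}
Let $F,F':\M\to\N$ be functors.
\begin{enumerate}
\item If $F$ is right exact, then $Fr_L\ci c^F_{L,R}:JL\oE FR\to FL$ is a natural isomorphism whose
component at $R$ is the identity.
\item If $F=J(\under)\oE X$ for some $X\in{}_E\N$, or if $F$ is right exact, then two natural
transformations $F\to F'$ which agree at $R$ are equal.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Both factors are invertible, and both are identities at $R$.

(ii) Natural families $JL\oE X\to F'L$ correspond to natural families of right $E$-module maps
$\M(R,L)\to\N(X,F'L)$. By the Yoneda lemma these are determined by their components at $R$.
The right exact case follows by (i).
\end{proof}

When $L$ is an $E$-object, so is $L\ot X$. Thus $\ot$ is a product on $\EM$. We give it the unit
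$R$, the identity as left unitor, the right unitor $r$, and the associator
\[
a_{L,X,Y}:=c^{\,\under\ot Y}_{L,X}\ :\ L\ot(X\ot Y)\to(L\ot X)\ot Y .
\]
Put also $\chi_{L,X}:=c^J_{L,X}:JL\oE JX\to J(L\ot X)$. In \cite{ACU,Sz} the associator is
$\chi_{L,X}\oE Y$ preceded by the associativity isomorphism of $\oE$. That composite is the
identity at $L=R$, so it equals $a$ by Lemma \ref{lem: EW}. Hence our $\ot$ is the structure
denoted $\underline{\ot}$ in \cite{Sz}.

\begin{lem}\label{lem: EM}
$\bra\EM,\ot,R,a,1,r\ket$ is a skew monoidal category.
\end{lem}
\begin{proof}
Axioms \eqref{S2} and \eqref{S5} say that $a_{R,X,Y}=1$ and $r_R=1$. In each of \eqref{S1},
\eqref{S3} and \eqref{S4} both sides are natural in the leftmost variable as an object of $\M$.
By Lemma \ref{lem: EW} we may set this variable equal to $R$. The three axioms then read
$a_{X,Y,Z}=a_{X,Y,Z}$, $r_X=r_X$ and $1=1$.
\end{proof}

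\section{The forgetful functor}

We always let $E$ act on $TN=R*N$ through the leftmost $R$. Lemma \ref{lem: EW}\,(i), applied to
$\under*N$, gives isomorphisms
\[
\kappa_{L,N}:L\ot TN\xrightarrow{\ \sim\ }L*N,\qquad \kappa_{R,N}=1,
\]
natural in $L$ and $N$.

We recall the definitions of \cite{Sz}. The \emph{horizontal tensor product} is a reflexive
coequalizer
\begin{equation}\label{hot}
L*TN\ \overset{\mu_{L,N}}{\underset{L*\beta}{\rightrightarrows}}\ L*N\
\xrightarrow{\ \pi_{L,B}\ }\ L\hot B .
\end{equation}
With $\Gamma:JL\oV(R*N)\to(JL\oV R)*N$ the strength of $\under*N$, put
\[
\sigma_{L,N}:=(\ev*N)\ci\Gamma\ci(JL\oV\eta_N)=\kappa_{L,N}\ci\omega\ci(JL\oV\eta_N)\ :\
JL\oV N\to L*N .
\]
The \emph{forgetful functor} is $\G B=\bra N,\beta\ci\sigma_{R,N}\ket$. Its unit constraint is the
identity, and its product constraint $\G_{L,B}:L\ot\G B\to L\hot B$ is determined by
\begin{equation}\label{G2}
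\G_{L,B}\ci\omega=\pi_{L,B}\ci\sigma_{L,N} .
\end{equation}
That these data are well defined is part of the next Proposition.

\begin{pro}\label{pro: G}
Let $B=\bra N,\beta\ket$ be a $T$-algebra.
\begin{enumerate}
\item $\G B$ is the unique $E$-object on $N$ for which $\beta:TN\to N$ is $E$-linear, and $\G$ is a
functor $\M^T\to\EM$.
\item The coequalizer \eqref{hot} can be chosen to be
\[
L\hot B=L\ot\G B,\qquad \pi_{L,B}=(L\ot\beta)\ci\kappa_{L,N}^{-1}.
\]
Then $\pi$ is natural in $L$ and $B$, and $\pi_{R,B}=\beta$ and $\G_{L,B}=1$.
\item The functor $\under\ot\G B:\M\to\M$ is right exact.
\end{enumerate}
\end{pro}
\begin{proof}
(i) The canonical presentation
\begin{equation}\label{Beck}
T^2N\ \overset{\mu_N}{\underset{T\beta}{\rightrightarrows}}\ TN\ \xrightarrow{\ \beta\ }\ N
\end{equation}
is a split coequalizer in $\M$. The parallel arrows are $E$-linear, being the components at $R$ of
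$\mu_{\under,N}$ and $\under*\beta$. So exactly one $E$-action $\lambda$ on $N$ makes $\beta$
linear, and with this action \eqref{Beck} is a coequalizer in $\EM$. Precomposing the linearity
condition with $E\oV\eta_N$ gives $\lambda=\beta\ci\sigma_{R,N}$. This is natural in $B$, so $\G$
is a functor.

(ii) Apply $L\ot\under$ to \eqref{Beck}. The result is a coequalizer, and $\kappa$ identifies its
parallel pair with that of \eqref{hot}: by Lemma \ref{lem: EW} it suffices to see this at $L=R$,
where $\kappa=1$ and the two pairs coincide. Naturality of $\pi$ and $\pi_{R,B}=\beta$ are clear
from the formula. The identity solves \eqref{G2}, because
\[
\pi_{L,B}\ci\sigma_{L,N}=(L\ot\beta)\ci\omega\ci(JL\oV\eta_N)
=\omega\ci(JL\oV(\beta\ci\eta_N))=\omega .
\]

(iii) By (ii) this functor is a pointwise coequalizer of the right exact functors $\under*TN$ and
$\under*N$, and colimits commute with colimits.
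\end{proof}

The left adjoint of $\G$ comes from the usual adjoint triangle argument \cite{Dubuc}. We use Beck's
theorem in the following form (see \cite[Theorem 2.1]{BLV}): an ordinary right adjoint is monadic
if it reflects isomorphisms, its domain has reflexive coequalizers, and it preserves them.

\begin{pro}\label{pro: monadic}
$\G$ has a left adjoint $\F$ and is monadic.
\end{pro}
\begin{proof}
Both $\M^T$ and $\EM$ have tensors and reflexive coequalizers, computed in $\M$. So $\G$ is right
exact. It also reflects isomorphisms.

The object $\EM(X,\G B)$ is the equalizer of the pair $\M(X,N)\rightrightarrows\M(E\oV X,N)$
induced by the two actions. This pair is natural in $B$, and the unit of $E$ gives it a natural
common retraction. By the Yoneda lemma it is represented by a reflexive pair between the free
$T$-algebras on $E\oV X$ and on $X$. The coequalizer $\F X$ of that pair represents
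$\EM(X,\G\under)$.

Put $\uT=\G\F$. By Beck's theorem the comparison functor $K:\M^T\to(\EM)^{\uT}$ is an ordinary
equivalence. It preserves tensors, since $\G$ and $\uT$ do. So for each $V\in\V$ it maps the arrows
$V\oV A\to B$ bijectively to the arrows $V\oV KA\to KB$. Hence it is invertible on hom objects, and
is an equivalence.
\end{proof}

\section{Monoidal structure on $\M^T$}

In \cite{Sz,LS} the product $A\hot B=\bra M\hot B,\psi\ket$ on $\M^T$, with unit $\bar R$, and its
coherence morphisms are specified by the equations
\begin{align}
\label{psi}
\psi\ci T\pi_{M,B}&=\pi_{M,B}\ci(\alpha*N)\ci\gamma_{R,M,N},\\
\label{bargamma}
\bar\gamma_{L,A,B}\ci\pi_{L,A\hot B}\ci(L*\pi_{M,B})
 &=\pi_{L\hot A,B}\ci(\pi_{L,A}*N)\ci\gamma_{L,M,N},\\
\label{bareps}
\bar\eps_L\ci\pi_{L,\bar R}&=\eps_L,\\
\label{bareta}
\bar\eta_B&=\pi_{R,B}\ci\eta_N .
\end{align}
Each has at most one solution, since the unknowns are precomposed with epimorphisms. We shall
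exhibit the solutions. Different choices of the coequalizers \eqref{hot} give isomorphic
structures, so we keep the choice of Proposition \ref{pro: G}.

\begin{thm}\label{thm: dense}
Let $\bra\M,*,R\ket$ be r-exact, with $R$ dense. Then
$\bra\M^T,\hot,\bar R,\bar\gamma,\bar\eta,\bar\eps\ket$ is a monoidal category and
$\G:\M^T\to\EM$ strictly preserves the skew monoidal structure.
\end{thm}
\begin{proof}
\emph{The product.}
By Lemma \ref{lem: act}, $\mu_{M,N}$ and $M*\beta$ are algebra morphisms $A\ract TN\to A\ract N$,
with common section $M*\eta_N$. As $T$ is right exact, there is a unique algebra structure $\psi$
on $M\hot B$ making $\pi_{M,B}:A\ract N\to A\hot B$ an algebra morphism. This is \eqref{psi}.
Since $T\pi_{M,B}$ is a coequalizer, the cancellation rule shows that $\psi$ is natural in $A$ and
$B$. So $\hot$ is a functor of two variables.

The right hand side of \eqref{psi} is the composite of $E$-linear arrows
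\[
R*(M*N)\ \longrightarrow\ (R*M)*N\ \longrightarrow\ \G A*N\ \longrightarrow\ \G A\ot\G B,
\]
and $T\pi_{M,B}$ is $E$-linear. By cancellation, $\psi:T(M\hot B)\to\G A\ot\G B$ is $E$-linear.
So is $\eps_R:TR\to R$, by naturality of $\eps$. The uniqueness in Proposition \ref{pro: G}\,(i)
now gives
\[
\G(A\hot B)=\G A\ot\G B,\qquad \G\bar R=R .
\]

\emph{The coherence morphisms.}
We claim that
\[
\bar\gamma_{L,A,B}=a_{L,\G A,\G B},\qquad \bar\eps_L=r_L,\qquad \bar\eta_B=1
\]
solve \eqref{bargamma}--\eqref{bareta}. After this substitution \eqref{bargamma} and
\eqref{bareps} compare transformations, natural in $L$, out of the right exact functors
$\under*(M*N)$ and $\under*R$. By Lemma \ref{lem: EW} we may put $L=R$. Then $a$ and $r$ are
identities, and $\pi_{R,\under}$ is the algebra structure map. So \eqref{bargamma} becomes
\eqref{psi}, and \eqref{bareps} becomes $\eps_R=\eps_R$. Equation \eqref{bareta} is
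$1=\beta\ci\eta_N$.

These arrows are algebra morphisms. Let $L$ underlie an algebra $C$. Each of \eqref{bargamma} and
\eqref{bareps} has the form $f\ci q=g$, where $q$ and $g$ are algebra morphisms by
Lemma \ref{lem: act} and \eqref{psi}. By r-exactness $Tq$ is a composite of coequalizers, hence an
epimorphism, so $f$ is an algebra morphism. For $A=\bar R$, equation \eqref{psi} reads
$\psi\ci T\beta=\beta\ci\mu_N=\beta\ci T\beta$. Thus $\psi=\beta$, that is, $\bar R\hot B=B$.

\emph{The axioms and invertibility.}
We have shown that $\G$ carries $\hot,\bar R,\bar\gamma,\bar\eta,\bar\eps$ to $\ot,R,a,1,r$.
It is monomorphic on hom objects, so naturality and the five axioms are inherited from
Lemma \ref{lem: EM}. Finally, $r$ is invertible by density, and
$a_{L,\G A,\G B}=c^{\,\under\ot\G B}_{L,\G A}$ is invertible by Proposition \ref{pro: G}\,(iii).
\end{proof}

\section{Self-cocompleteness and monoidality}

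Following \cite{Sz}, a full replete subcategory $\W\subseteq\V_E$ is \emph{self-cocomplete} if it
contains $E$, and contains $U\oE P$ whenever $U\in\W$ and $P\in\uW$. Here $\uW=[E,\W]$ is the
category of those bimodules whose underlying right module lies in $\W$. In this case $\uW$ is a
monoidal subcategory of $\bra\EVE,\oE,E\ket$.

The object $R$ \emph{well-generates} $\M$ if the inclusion $E\to\M$ is well-behaved in the sense of
\cite{ACU}. This inclusion is always fully faithful, and the colimits $JL\oE X$ exist. So the
condition means that $R$ is dense and that $J$ preserves these colimits, that is, every
$\chi_{L,X}$ is invertible.

We quote one more standard fact \cite[Section 2.5]{BLV}, \cite{Sz03}. If a strong monoidal functor
has a left adjoint, then the induced monad is opmonoidal, and the comparison functor to its
monoidal Eilenberg-Moore category is strong monoidal. The constraints are composites of the unit,
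the counit and the given constraints, so they are $\V$-natural when these are.

\begin{thm}[{\cite[Theorem 8.13]{Sz}}]\label{thm: main}
Let $\bra\M,*,R\ket$ be an r-exact skew monoidal tensored $\V$-category, suppose that $R$
well-generates $\M$, and let $E=\M(R,R)$.
\begin{enumerate}
\item $\M$ is equivalent to a full, replete, reflective and self-cocomplete subcategory $\W$ of
$\V_E$. It is complete and cocomplete.
\item $\bra\EM,\ot,R\ket$ is a monoidal $\V$-category, monoidally equivalent to
$\uW\subseteq\EVE$. It is closed: every $X\ot\under$ has a right adjoint.
\item $\bra\M^T,\hot,\bar R\ket$ is monoidal, and $\G:\M^T\to\EM$ is strong monoidal and monadic.
\item $\bra\M^T,\hot,\bar R\ket$ is monoidally equivalent to the Eilenberg-Moore category of an
opmonoidal monad on $\uW$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $\W$ be the replete image of the fully faithful right adjoint $J$. It is reflective in
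$\V_E$, hence complete and cocomplete, and $\M\simeq\W$. It contains $JR=E$. Up to isomorphism the
objects of $\W$ are the $JL$ and those of $\uW$ are the $JX$ with $X\in\EM$. Since
$JL\oE JX\cong J(L\ot X)$, the subcategory $\W$ is self-cocomplete.

(ii) Composition with $J$ is an equivalence $\EM\to\uW$. Equip it with the constraints $\chi$ and
$E=JR$. Writing $a'$ and $r'$ for the associator and right unitor of $\oE$, the monoidal functor
axioms are $\chi_{R,X}=1$ and
\begin{align*}
Ja_{L,X,Y}\ci\chi_{L,X\ot Y}\ci(JL\oE\chi_{X,Y})
 &=\chi_{L\ot X,Y}\ci(\chi_{L,X}\oE JY)\ci a'_{JL,JX,JY},\\
Jr_L\ci\chi_{L,R}&=r'_{JL}.
\end{align*}
By Lemma \ref{lem: EW} with $\N=\V_E$ we may put $L=R$, and then they read
$\chi_{X,Y}=\chi_{X,Y}$ and $1=1$. As $\chi$ is invertible, the first equation shows that $Ja$, and
hence $a$, is invertible. So $\EM$ is monoidal and the equivalence is monoidal.

For $X,Z\in\EM$ let $\{JX,Z\}$ be the limit of $Z:E\to\M$ weighted by the left $E$-module $JX$.
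It exists by (i), and the right action on $JX$ makes it an $E$-object. The universal properties of
weighted colimits and limits give natural isomorphisms
\[
\EM(JX\oE Y,Z)\ \cong\ \EVE(JX,\M(Y,Z))\ \cong\ \EM(Y,\{JX,Z\}).
\]
So $\{JX,\under\}$ is right adjoint to $X\ot\under$.

(iii) This is Theorem \ref{thm: dense} together with Proposition \ref{pro: monadic}.

(iv) By (ii) and (iii) the composite $\M^T\to\EM\simeq\uW$ is strong monoidal and monadic. By the
fact quoted above its monad is opmonoidal and its comparison equivalence is strong monoidal.
\end{proof}

We end with two examples, which are not used in the proof. Let $\V$ be the category of abelian
groups, let $E$ be a commutative domain, and let $\M$ be the reflective subcategory of torsion-free
$E$-modules. Let $M*N$ be $M\oE N$ modulo torsion. This is a symmetric monoidal closed structure
with internal hom $\mathrm{Hom}_E$, so it is r-exact. Its unit $R=E$ is dense, $J$ being the
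inclusion. Let $k$ be a field.

\begin{exa}\label{exa: closed}
\emph{In Theorem \ref{thm: main}\,(ii) the functors $\under\ot Y$ need not have right adjoints.}
Take $E=k[x]$. A torsion-free module $L$ is the directed union of free modules of finite rank.
So for $X\in\EM$ the right module $JL\oE JX$ is a directed colimit of modules $X^n$, and is
torsion-free. Thus $R$ well-generates $\M$.

Let $Y$ be the right module $E$, with left action $p\cdot y=p(0)y$. Multiplication by $x$ is an
epimorphism $e:R\to R$ in $\EM$, because all objects are torsion-free as right modules. But
$e\ot Y:Y\to Y$ is the left action of $x$, which is zero, while $Y\neq 0$. So $\under\ot Y$ does
not preserve epimorphisms, and has no right adjoint.
\end{exa}

\begin{exa}
\emph{The hypothesis of Theorem \ref{thm: dense} is strictly weaker than that of
Theorem \ref{thm: main}.}
Take $E=k[x,y]$ and the ideal $\mathfrak m=(x,y)$, with equal left and right actions. The element
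$x\ot y-y\ot x$ of $\mathfrak m\oE\mathfrak m$ is annihilated by $x$. It is non-zero, as its image
in $\mathfrak m/\mathfrak m^2\ot_k\mathfrak m/\mathfrak m^2$ shows. So
$\chi_{\mathfrak m,\mathfrak m}$ is not invertible, and the dense object $R$ does not well-generate
$\M$.
\end{exa}

\end{document}
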